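\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Mixing Windows and Mixing Rates for a Family of Non-Monotonic Toral Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the mixing behaviour of a family of piecewise linear, area preserving toral maps $H_\eta$, $0\le\eta\le1$, which contains Arnold's Cat Map and the map of Cerbelli and Giona. Myers Hill, Sturman and Wilson proved the Bernoulli property on two parameter windows. We show that it holds exactly when $\eta\in[0,\frac13]\cup[\eta_*,\frac12]$, where $\eta_*=(9-\sqrt{33})/8$, and that all other maps in the family have elliptic islands. Correlations decay exponentially on this set except at $\eta=\frac13$ and $\eta=\eta_*$, where the optimal rate is $1/n$. Ergodicity is proved by showing that the boundary of an invariant set has finite length, which is incompatible with hyperbolicity. The rates come from a coupling argument.
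\end{abstract}

\section{Introduction}

A periodically stirred incompressible fluid is often modelled by a composition of two shears \cite{Ott89}. A basic class of examples on the torus is
\[ x'=x+f(y),\qquad y'=y+x'. \]
These maps preserve area whatever the profile $f$, but whether they mix, and how fast, depends delicately on it.

Monotonic shears are well understood. The choice $f(y)=y$ gives the Cat Map, which is Bernoulli and mixes exponentially. Confining the shears to annuli gives linked twist maps, whose correlations decay like $1/n$ \cite{SS14,VZ16}. A non-monotonic shear folds unstable curves back on themselves, so that a long curve need not spread across the torus. Cerbelli and Giona \cite{CG05} proved mixing when $f$ is the symmetric tent, and MacKay \cite{Mac06} showed that their map is pseudo-Anosov.

Myers Hill, Sturman and Wilson \cite{MSW22a} joined these two maps by moving the peak of the tent to $y=1-\eta$; see also the thesis \cite{MH22}. They proved hyperbolicity for $0<\eta<\frac13$ and $\eta_*<\eta<\frac12$, where $\eta_*\approx0.407$, and found period 3 islands in between. They obtained the Bernoulli property for $0<\eta<\eta_1\approx0.324$ and for $0.415\approx\eta_2\le\eta<\eta_3\approx0.491$. These limits arise because expansion is required to outweigh folding within a few iterates. For maps with two non-monotonic shears, the same authors proved exponential mixing on parameter windows \cite{MSW22b} and an $O(1/n)$ bound at one parameter on the edge of ergodicity \cite{MSW23}. In the latter paper they predicted a similar law for the present family at $\eta=\frac13$.

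Here we determine all $\eta\in[0,1]$ for which the map is ergodic, and the rate of mixing for each of them. This closes the three gaps left in \cite{MSW22a}, and includes the two parameters at which the islands degenerate into segments of parabolic periodic points. It confirms the prediction of \cite{MSW23} and supplies a matching lower bound.

Section \ref{sec:statement} states the results and section \ref{sec:outline} describes the method and its sources. The Bernoulli property is proved in section \ref{sec:bernoulli} and the rates in section \ref{sec:rates}. Section \ref{sec:final} contains some remarks. The local analysis near the parabolic segments is deferred to the appendix, section \ref{sec:appendix}.

\section{Statement of Results}\label{sec:statement}

Let $\mu$ be Lebesgue measure on $\tor=\mathbb R^2/\mathbb Z^2$. For $0\le\eta\le1$ define $H=H_\eta$ by
\[ H(x,y)=\bigl(x+f(y),\,y+x+f(y)\bigr),\qquad
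f(y)=\begin{cases} y/(1-\eta), & 0\le y\le 1-\eta,\\ (1-y)/\eta, & 1-\eta\le y\le1,\end{cases} \]
omitting the degenerate branch when $\eta\in\{0,1\}$. Put $\eta_*=(9-\sqrt{33})/8$.

\begin{thm}\label{thm:B}
If $\eta\in[0,\frac13]\cup[\eta_*,\frac12]$, then $H$ has the Bernoulli property. For every other $\eta\in[0,1]$, $H$ has an elliptic island and is not ergodic.
\end{thm}

Fix $0<\alpha\le1$, let $\|\cdot\|_\alpha$ be the H\"older norm, and write
\[ C_n(\varphi,\psi)=\int\varphi\,(\psi\circ H^n)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu. \]

\begin{thm}\label{thm:R}
\begin{enumerate}
\item[(a)] If $\eta\in[0,\frac13)\cup(\eta_*,\frac12]$, there are $C,c>0$ with $|C_n(\varphi,\psi)|\le Ce^{-cn}\|\varphi\|_\alpha\|\psi\|_\alpha$.
\item[(b)] If $\eta\in\{\frac13,\eta_*\}$, there is $C$ with $|C_n(\varphi,\psi)|\le Cn^{-1}\|\varphi\|_\alpha\|\psi\|_\alpha$ for $n\ge1$. Moreover, there are $\varphi,\psi\in C^\infty(\tor)$ and $c>0$ with $|C_n(\varphi,\psi)|\ge c/n$ for all large $n$.
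\end{enumerate}
\end{thm}

We call $\frac13$ and $\eta_*$ the \emph{critical} parameters. Both theorems are classical at $\eta=0$, so we assume $\eta>0$. Constants $C,c>0$ may depend on $\eta$ and $\alpha$ and may change from line to line.

\section{Proof Outline}\label{sec:outline}

We use two substantial results from the literature. The first is the ergodic decomposition theorem for maps with singularities \cite[Part II]{KS86}. Its technical hypotheses are automatic for a piecewise affine map with finitely many polygonal pieces, and it reads as follows.

\begin{thm}[Katok and Strelcyn]\label{thm:KS}
Suppose that $H$ has non-zero Lyapunov exponents almost everywhere. Then, up to a null set, $\tor$ is a finite or countable union of ergodic components of positive measure. Each component is a finite union of disjoint sets that are permuted cyclically by $H$, and the return map to each of these sets is Bernoulli.
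\end{thm}

For the second, let $\partial_*E$ be the set of points at which a measurable set $E\subset\tor$ has neither density 0 nor density 1, and let $\cH$ be one-dimensional Hausdorff measure. See \cite[Chapter 3]{AFP} and \cite[4.5.6, 4.5.11]{Fed69}.

\begin{thm}[De Giorgi, Federer]\label{thm:GMT}
We have $\mu(E\triangle(E+h))=O(|h|)$ if and only if $\cH(\partial_*E)<\infty$. In this case $\partial_*E$ is countably rectifiable, and the distributional gradient of $1_E$ is a measure whose total variation is $\cH|_{\partial_*E}$.
\end{thm}

The hyperbolic structure is that of \cite{MSW22a}: orbits return to an annulus within three iterates, and the three return matrices share a cone. We write them in a basis in which this cone is a quadrant.

To prove ergodicity we do not grow local manifolds. The points whose local manifolds are shorter than $\epsilon$ have measure $O(\epsilon)$, by an estimate of the kind used in Sinai's local ergodic theorem \cite{LW95}. Hopf's argument then shows that the boundary of an invariant set has finite length. Since $H$ is a bi-Lipschitz homeomorphism, this boundary is itself invariant, and hyperbolicity forces its length to be zero.

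The rates are proved by a growth lemma and by coupling on a `magnet' of stable segments. These ideas come from the work of Young, Chernov, Dolgopyat and others; see \cite{You98,You99,Che99,CM06}. The cells of $H^n$ are convex and there is no distortion, which allows a complete proof here. The analysis at $\eta=\frac13$ resembles that of the stadium billiard \cite{CZ05,CZ08}. The lower bound is modelled on the renewal phenomenon found by Sarig and Gou\"ezel \cite{Sar02,Gou04}.

\section{The Mixing Windows}\label{sec:bernoulli}

\subsection{Establishing hyperbolicity}

Let $y_n$ be the second coordinate of $H^n(z)$, so that $z=(y_0-y_{-1},y_0)$. Put $a=2+\frac1{1-\eta}$ and $b=\frac1\eta-2$. Then
\begin{equation}\label{eq:rec}
y_{n+1}+y_{n-1}=g(y_n)\bmod1,\qquad g(y)=\begin{cases}ay,&y\in A=(0,1-\eta),\\-by,&y\in B=(-\eta,0).\end{cases}
\end{equation}
This recurrence is invariant under time reversal and under the reflection $y\mapsto1-\eta-y$. We also write $A$ for the annulus $\{y_0\in A\}$.

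Suppose that $\eta\le\frac12$, so that $b\ge0$. If two successive terms $-u,-v$ lie in $B$, the next one is $u+bv\in A$. The first return map $R$ of $A$ therefore has return time 1, 2 or 3. We call an application of $R$ a \emph{step}, and the return time its \emph{type}. At $\eta=\frac12$ type 2 does not occur, since then $g=0$ on $B$.

Tangent vectors correspond to solutions of $\xi_{n+1}+\xi_{n-1}=g'(y_n)\xi_n$. On $A$ we use the coordinates $q=\xi_0$ and $p=(\xi_1-\xi_{-1})/2$, so that $\xi_{\pm1}=\frac a2q\pm p$. These are fixed linear combinations of $dx$ and $dy$, and we measure lengths in the norm $|q|+|p|$. The three types of step have derivatives
\begin{gather*}
N_1=\begin{pmatrix}\frac a2&1\\ \frac{a^2}4-1&\frac a2\end{pmatrix},\qquad
N_2=-\begin{pmatrix}1+\frac{ab}2&b\\ a+\frac{a^2b}4&1+\frac{ab}2\end{pmatrix},\\
N_3=\begin{pmatrix}\zeta&b^2-1\\ \bigl(1+\frac a2(b+1)\bigr)\bigl(1+\frac a2(b-1)\bigr)&\zeta\end{pmatrix},\qquad \zeta=b+\tfrac a2(b^2-1).
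\end{gather*}
Here
\begin{equation}\label{eq:zeta}
\zeta\mp1=(b\mp1)\bigl(1+\tfrac a2(b\pm1)\bigr),\qquad 1+\tfrac a2(b-1)=\frac{4\eta^2-9\eta+3}{2\eta(1-\eta)}.
\end{equation}

\begin{prop}\label{prop:islands}
$H$ has an elliptic island when $\frac13<\eta<\eta_*$ and when $\frac12<\eta\le1$.
\end{prop}

\begin{proof}
The period 3 sequence $(\frac{1-\eta}3,-\frac\eta3,-\frac\eta3)$ solves \eqref{eq:rec}. Its derivative $N_3$ has trace $2\zeta$, and $|\zeta|<1$ for $\frac13<\eta<\eta_*$ by \eqref{eq:zeta}. For $\eta>\frac12$, the period 2 sequence
\[ \Bigl(-\frac{\eta(2\eta-1)}{4\eta-1},\,-\frac{2\eta^2}{4\eta-1}\Bigr) \]
lies in $B$ and solves \eqref{eq:rec}. Its trace is $b^2-2\in(-2,-1]$. Near either orbit the return map is affine and conjugate to a rotation, so it preserves small ellipses.
\end{proof}

From now on $\eta\in(0,\frac13]\cup[\eta_*,\frac12]$. At a critical parameter we call steps of type 3 \emph{parabolic}. All other steps are \emph{hyperbolic}. A \emph{run} is a maximal string of parabolic steps. A forward orbit in $A$ splits into \emph{blocks}, each consisting of a possibly empty run followed by one hyperbolic step.

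Lift $H$ to the plane and put $\Sigma=\mathbb Z+\{0,-\eta\}$. A \emph{cell} of depth $n$ is a non-empty set on which each of $y_0,\dots,y_n$ lies in a prescribed component of $\mathbb R\setminus\Sigma$. The list of these components is the \emph{itinerary}. A cell is convex and $H^n$ is affine on it. Let $\cC^u=\{qp\ge0\}$ and $\cC^s=\{qp\le0\}$.

\begin{lemma}\label{lem:cones}
There are $\lambda>1$ and a closed cone $\cC$ interior to $\cC^u$ with the following properties.
\begin{enumerate}
\item[(i)] Every step preserves $\cC^u$ and contracts none of its vectors. A hyperbolic step maps $\cC^u$ into $\cC$ and expands it by at least $\lambda$. The symmetric statements hold for $R^{-1}$ and $\cC^s$.
\item[(ii)] A string of $k$ parabolic steps expands vectors of $\cC$ by a factor comparable to $k$.
\item[(iii)] If a segment $V\subset A$ with direction in $\cC$ lies in a cell, then the cell contains the ball of radius $c\dist(x,\partial V)$ about each $x\in V$.
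\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, the matrix of a hyperbolic step is, up to sign, strictly positive with diagonal entries greater than 1. At $\eta=\frac13$ and $\eta=\eta_*$ respectively,
\[ N_3=\begin{pmatrix}1&0\\ \frac92&1\end{pmatrix},\qquad N_3=-\begin{pmatrix}1&1-b^2\\0&1\end{pmatrix}. \]
This gives (i) and (ii).

On a cell, the differential of each $y_t$ is one of the forms $q$, $\frac a2q+p$, $-(1+\frac{ab}2)q-bp$, composed with a product of the $N_i$. Its two coefficients therefore do not have opposite signs. So $y_t$ is strictly monotone along $V$, and its extreme values on the axis-parallel rectangle with diagonal $V$ occur at the ends of $V$. By induction on $t$, the interior of this rectangle lies in the cell. This gives (iii).
\end{proof}

We next describe the runs at a critical parameter. Give a parabolic step the coordinates $(u,v)=(-y_1,-y_2)\in(0,\eta)^2$. Two successive parabolic steps satisfy
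\[ u+bv=bu'+v',\qquad v+u'+a(u+bv)=\ell\in\{1,2\}, \]
and the reflection exchanges the two values of $\ell$. At $\eta=\frac13$ we have $a=\frac72$ and $b=1$. At $\eta_*$ we have $a\eta=\frac32$ and $ab=a-2$. In both cases $\min(a,1+ab)>1/\eta$. Thus $\ell=1$ forces $u+v<\eta$ and, by time reversal, $u'+v'<\eta$. By reflection, $\ell=2$ forces both sums to exceed $\eta$. So $\ell$ is constant along a run, and by symmetry we need only discuss $\ell=1$. With $s=1-\frac3{2\eta}(u+v)$, the solution is
\begin{equation}\label{eq:run}
(u',v')=(u+s,\,v-s)\quad(\eta=\tfrac13),\qquad (u',v')=(v+s,\,u-bs)\quad(\eta=\eta_*).
\end{equation}
In both cases $|s|$ is constant along the run, and two steps translate $(u,v)$ by $\pm(1+b)s\,(1,-1)$.

Let $\Pi$ be the union of the $H$-orbits of the two segments $u+v=\frac{2\eta}3$ and $u+v=\frac{4\eta}3$ in $[0,\eta]^2$. It consists of six disjoint closed segments of periodic points, so $\tor\setminus\Pi$ is connected. Put $d(z)=\min(1,\dist(z,\Pi))$. At non-critical parameters put $\Pi=\varnothing$ and $d\equiv1$.

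\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(i)] A block starting at $z$ lasts at most $C/d(z)$ iterates and expands by at most $C/d(z)$. It changes $d$ by at most a fixed factor $C_1$.
\item[(ii)] A segment in $A$ with direction in $\cC$ has bounded length, and its intersection with $\{d\le t\}$ has length at most $Ct$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $H^{\pm1}$ are Lipschitz and preserve $\Pi$. Along a run of at least two steps, $d$ is comparable to the constant $|s|$, and the run has at most $C/|s|$ steps by \eqref{eq:run}. This gives (i). Two of the segments of $\Pi$ lie in $A$. They are parallel to the eigenvector of $N_3$, which is not in $\cC$. The other four lie outside $A$ and are transversal to $\partial A$. This gives (ii).
\end{proof}

Every orbit that avoids $\Pi$ and $\Sigma$ takes hyperbolic steps. By Birkhoff's theorem, almost every orbit takes them with positive frequency. Lemma \ref{lem:cones} now gives the following.

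\begin{prop}\label{prop:lyap}
The Lyapunov exponents of $H$ are non-zero almost everywhere.
\end{prop}

\subsection{Establishing ergodicity}

Let $z\in A\setminus\Pi$ satisfy $y_n\notin\Sigma$ for all $n\ge0$. By compactness, some non-zero vector stays in $\cC^s$ under all the $DR^j$. Such a vector is never expanded, and it is contracted by $\lambda^{-1}$ at each hyperbolic step. As area is preserved, these vectors form a line $E^s(z)$. Every other vector enters $\cC^u$ and grows without bound.

The points with the same forward itinerary as $z$ thus form a convex subset of $z+E^s(z)$. Call its relative interior the \emph{stable segment} $\gamma_s(z)$. Let $r^s(z)\ge0$ be the radius of the largest subsegment centred at $z$. Distinct stable segments are disjoint. Define $E^u$, $\gamma_u$ and $r^u$ by time reversal.

Absolute continuity is elementary here. Suppose that disjoint segments $\{x+te(x):|t|<r\}$ pass through the points $x$ of a subset of a line. Assume that $e(x)$ is bounded and is normalised so that $e(x)\wedge e_0=1$, where $e_0$ is the unit direction of the line. Then $e(x)-e(x')$ is parallel to $e_0$, and disjointness gives
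\begin{equation}\label{eq:lam}
\|e(x)-e(x')\|\le\|x-x'\|/r.
\end{equation}
Hence $(x,t)\mapsto x+te(x)$ is bi-Lipschitz for $|t|\le r/2$, and so is projection along these segments onto a transversal. The stable segments are covered by countably many such families, as are the unstable ones. By Fubini's theorem, for any given null set and almost every pair $(z,z')$, the intersection $\gamma_u(z)\cap\gamma_s(z')$ avoids that set.

Let $Y_0\subset A$ be the set of points whose next step is hyperbolic. It is a finite union of polygons.

\begin{lemma}\label{lem:tail}
$\mu\{z\in Y_0\cup RY_0:\min(r^s(z),r^u(z))<\epsilon\}\le C\epsilon$.
\end{lemma}

\begin{proof}
Let $Y=\bigcup_{i=-3}^2R^{-i}Y_0$. This set is symmetric under time reversal, so it suffices to bound $\mu\{z\in Y:r^s(z)<\epsilon\}$. Within a run, $Y$ contains the starting points of the first three and last two steps, and no others. The first return map $F$ of $Y$ therefore preserves $\mu$, and $DF^j$ contracts $E^s$ by at least $\lambda^{-\lfloor j/6\rfloor}$.

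Let $S$ be the set of points of $\overline A$ at which $y_0$, $y_1$ or $y_2$ lies in $\Sigma$. It is a finite union of segments. Suppose that $\dist(F^jz,S)>\lambda^{-\lfloor j/6\rfloor}\epsilon$ for all $j\ge0$. We claim that the segment of radius $\epsilon$ about $z$ in the direction $E^s(z)$ follows the itinerary of $z$.

At visits to $Y$ this is immediate by induction. Along a run, continue the segment formally by the affine rule \eqref{eq:run}. At the first two and last two steps the resulting $(u,v)$ lie in $(0,\eta)^2$, by the assumed distance from $S$. They depend affinely on the step number within each parity class, so they lie in this square throughout. The formal continuation is then the true one, which proves the claim.

The assumption fails on a set of measure at most $\sum_jC\lambda^{-\lfloor j/6\rfloor}\epsilon$.
\end{proof}

\begin{prop}\label{prop:erg}
$H^k$ is ergodic for every $k\ge1$.
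\end{prop}

\begin{proof}
Let $E$ be $H^k$-invariant.

\emph{The boundary has finite length in $Y_0$.} Take a continuous $\phi:\tor\to[0,1]$, and let $\phi^\pm$ be its upper Birkhoff averages under $H^{\pm k}$. They agree almost everywhere, $\phi^+$ is constant on stable segments, and $\phi^-$ is constant on unstable segments.

On $Y_0$ the line $E^s$ lies in a closed cone interior to $\cC^s$, so it is uniformly transversal to $\cC^u$. Hence, if $z,z+h\in Y_0$ and $r^u(z),r^s(z+h)>C|h|$, then $\gamma_u(z)$ meets $\gamma_s(z+h)$. For almost every such $(z,h)$ the intersection point satisfies $\phi^+=\phi^-$, and so $\phi^+(z+h)=\phi^+(z)$. Lemma \ref{lem:tail} gives
\[ \int\bigl|(\phi^+1_{Y_0})(z+h)-(\phi^+1_{Y_0})(z)\bigr|\,d\mu(z)\le C|h| \]
for almost every $h$, and then for all $h$ by continuity. The constant does not depend on $\phi$. Let $\phi\to1_E$ in $L^1$, so that $\phi^+\to1_E$. By Theorem \ref{thm:GMT}, $\partial_*(E\cap Y_0)$ is rectifiable and has finite length. The same applies to each $H^iE$.

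Bi-Lipschitz maps preserve points of density 0 and 1. The set
\[ \Gamma=\bigcup_{0\le i<k}\partial_*(H^iE)\setminus\Pi \]
is therefore exactly $H$-invariant, and $\Gamma_0=\Gamma\cap\overline{Y_0}$ is rectifiable with finite length.

\emph{The boundary has zero length.} For any $z\notin\Pi$, take points tending to $z$ whose orbits avoid $\Sigma$. A diagonal argument gives a two-sided itinerary all of whose closed cells contain $z$. It has no infinite run, since otherwise \eqref{eq:run} would give $s=0$ and $z\in\Pi$. So it has infinitely many hyperbolic steps in both directions, and at each of them the orbit of $z$ is in $\overline{Y_0}$. In particular, the first return map $F$ of $\Gamma_0$ is a bijection.

Let $w(z)$ be the unit tangent to $\Gamma_0$. By the area formula,
\begin{equation}\label{eq:area}
\int_{\Gamma_0}|DF^jw|\,d\cH=\cH(\Gamma_0)\qquad(j\in\mathbb Z),
\end{equation}
where $DF^jw$ is the tangential derivative. Two Lipschitz maps that agree on a set have the same tangential derivative at $\cH$-almost every point of that set in $\Gamma_0$. There are countably many cells, so for almost every $z\in\Gamma_0$ the derivatives may be computed along the itinerary above.

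At a time when this itinerary is in $A$, the image of $w$ lies in $\cC^u$ or in $\cC^s$. By Lemma \ref{lem:cones}, $|DF^jw|+|DF^{-j}w|\to\infty$. Fatou's lemma and \eqref{eq:area} force $\cH(\Gamma_0)=0$.

The iterates of $\Gamma_0$ cover $\Gamma$, so $\cH(\partial_*E\setminus\Pi)=0$. By Theorem \ref{thm:GMT}, the gradient of $1_E$ vanishes on the connected open set $\tor\setminus\Pi$. Thus $\mu(E)\in\{0,1\}$.
\end{proof}

\subsection{Establishing the Bernoulli property}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\eta\in(0,\frac13]\cup[\eta_*,\frac12]$. By Proposition \ref{prop:lyap}, Theorem \ref{thm:KS} applies. By Proposition \ref{prop:erg}, there is one ergodic component and it has one cyclic piece. So $H$ is Bernoulli, and in particular mixing. Proposition \ref{prop:islands} covers the remaining parameters.
\end{proof}

\section{Rates of Mixing}\label{sec:rates}

\subsection{Establishing growth}

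For a segment $W$, write $|W|$ for its length, $m_W$ for its normalised length measure, and $d(W)=\inf_Wd$. If $W\subset A$ has direction in $\cC$, cut it into pieces $V$ according to the itinerary of the first $N$ blocks. Let $V^*$ be the image of $V$ after these blocks, and put
\[ \Lambda_V=|V^*|/|V|\ge\lambda^N,\qquad Z_N(W)=\sum_V\Lambda_V^{-1}. \]

\begin{prop}\label{prop:Z}
There are $C$ and $\vartheta<1$ such that for each $N$ there is $\delta>0$ with $Z_N(W)\le CN^2\vartheta^N$ whenever $|W|\le\min(\delta,d(W))$.
\end{prop}

\begin{proof}
The appendix proves the bound for $W$ in a neighbourhood of $\Pi$ that depends on $N$. By compactness, it remains to prove it near each $z\in\overline A\setminus\Pi$.

Near $z$, the duration of $N$ blocks is bounded, by Lemma \ref{lem:blocks}. Choose a ball about $z$ so small that, up to this time bound, each $H^t$ is positively homogeneous about $z$ and $y_t$ takes no value in $\Sigma$ except possibly $y_t(z)$. Every cell of such depth that meets the ball then has $z$ in its closure. Choose one in which the $N$ blocks last longest, say $n$ iterates.

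Along each run of this cell, the orbit of $z$ obeys \eqref{eq:run} with $s\ne0$. So $u$ and $v$ are strictly monotone within each parity class, and the orbit can meet $\Sigma$ only during the first two and last two steps. Hence at most $CN$ times $t\le n$ have $y_t(z)\in\Sigma$.

For each of these, the set $\{y_t=y_t(z)\}$ is locally a pair of rays, being the preimage of a line under a homogeneous homeomorphism. A segment $W$ in the ball therefore has at most $CN$ pieces, and $Z_N(W)\le CN\lambda^{-N}$.
\end{proof}

Call an open segment $W\subset A$ \emph{admissible} if its direction is in $\cC$ and $|W|\le\min(\delta,d(W))$. The constants $N\ge2$ and $\delta$ are fixed below. A \emph{move} replaces $W$ by the images $V^*$, each subdivided into admissible segments. By Lemma \ref{lem:blocks}, $d$ takes values in $O(N)$ dyadic ranges on $V^*$, and $\int_{V^*}d^{-1}\le CN$. So $V^*$ can be subdivided into at most $C(N+|V^*|/\delta)$ segments.

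Following a point distributed according to $m_W$ gives a Markov chain of admissible segments $W_0=W,W_1,\dots$, and the point remains uniformly distributed on the current segment. Define
\[ \cV(W)=\frac{d(W)^{1-\beta_0}}{|W|}\ \ge\ \max\bigl(d(W)^{-\beta_0},|W|^{-1}\bigr), \]
where $\beta_0>1$ is so close to 1 that $C_1^{N(\beta_0-1)}\le2$. Summing over the pieces gives
\[ \E\,\cV(W_1)\le C\bigl(NZ_N(W)+|W|/\delta\bigr)\cV(W), \]
with $C$ independent of $N$ and $\delta$. By Proposition \ref{prop:Z}, we can fix $N$ and $\delta$ so that $Z_N\le1$ and $CNZ_N\le\frac14$. The second term is at most $\frac14\cV(W)$ when $d(W)\le\delta/4C$, and it is bounded otherwise. Thus, for some $L$,
\begin{equation}\label{eq:drift}
\E\,\cV(W_1)\le\tfrac12\cV(W)+\tfrac14L.
\end{equation}

Let $\cL$ be the set of admissible segments with $\cV\le L$. It is compact, and its members stay a definite distance from $\Pi$. A \emph{return} consists of moves up to the first index $J\ge1$ with $W_J\in\cL$. Let $\tau$ be its duration in iterates of $H$.

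By \eqref{eq:drift}, $\E[\cV(W_j)1_{J>j}]\le C(3/4)^j\cV(W)$. A move from $W_j$ lasts at most $C/d(W_j)\le C\cV(W_j)^{1/\beta_0}$ iterates. Minkowski's inequality gives the first of the bounds
\begin{equation}\label{eq:return}
\E\,\tau^{\beta_0}\le C\cV(W),\qquad \E\,e^{c\tau}\le C\cV(W)\quad\text{(non-critical case)}.
\end{equation}
The second holds because moves then have bounded duration.

Fix $1<\beta<\beta_0$. To treat both cases together, put
\[ \omega(t)=(1+t)^\beta,\ \ \varepsilon_j=e^{-c_0\sqrt j}\quad\text{(critical)},\qquad \omega(t)=e^{ct},\ \ \varepsilon_j=e^{-c_0j}\quad\text{(non-critical)}. \]
The constants $c,c_0>0$ will be decreased finitely many times. For $W\in\cL$ and an integer $t\ge0$, call $m_{W,t}=H^{-t}_*m_W$ a \emph{packet}. A return expresses a packet as an average of later packets.

\begin{lemma}\label{lem:density}
Let $W\in\cL$ and $\rho:W\to[0,1]$. Let $\rho_j(x)$ be the infimum of $\rho$ within distance $\lambda^{-j}$ of $x$, and suppose that $\int(\rho-\rho_j)\,dm_W\le C\varepsilon_j$ for all $j$. Then $\rho\,m_W=\int m_{W',t}\,dP(W',t)$ for a positive measure $P$ with $\int\omega(t)\,dP\le C'$.
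\end{lemma}

\begin{proof}
The first $j$ returns partition $W$ into pieces of length at most $\lambda^{-j}$. Let $T_j$ be their total duration, and let $\tilde\rho_j\ge\rho_j$ be the infimum of $\rho$ on the piece. Then, almost everywhere,
\[ \rho=\tilde\rho_0+\sum_{j\ge1}(\tilde\rho_j-\tilde\rho_{j-1}). \]
The $j$th term takes values in $[0,1]$, is constant on these pieces, and has integral at most $C\varepsilon_{j-1}$. It is therefore a positive combination of packets with times $T_j$.

By \eqref{eq:return}, $\E T_j^{\beta_0}\le Cj^{\beta_0}$. By H\"older's inequality, the $j$th term contributes at most $C\varepsilon_{j-1}^{1-\beta/\beta_0}j^\beta$ to $\int\omega\,dP$ in the critical case. In the non-critical case, $\E e^{2cT_j}\le e^{Ccj}$ for small $c$, and the contribution is at most $C\varepsilon_{j-1}^{1/2}e^{Ccj}$. Both bounds are summable, the second for small $c$.
\end{proof}

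\subsection{Establishing a coupling}

\begin{lemma}\label{lem:magnet}
Each admissible $W$ contains a compact set $K$ of positive length with the following properties. The constants depend on $W$.
\begin{enumerate}
\item[(i)] For some $r>0$ and every $x\in K$, $\gamma_s(x)$ contains $\{x+te(x):|t|<r\}$, with $e$ normalised as in \eqref{eq:lam}.
\item[(ii)] The Lipschitz function $e$ has derivative zero almost everywhere on $K$.
\item[(iii)] The points of $W\setminus K$ within $\lambda^{-j}$ of $K$ have total length at most $C\varepsilon_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j\in W_j$ be the image of $x$ after $j$ moves. Let $V_j\subset W_j$ be the preimage of $W_{j+1}$, and let $\Lambda\le C\cV(W_j)^N$ be the expansion on it. If $\dist(x_j,\partial V_j)<t$, then either $\Lambda>t^{-1/2}$ or $\dist(x_{j+1},\partial W_{j+1})<t^{1/2}$. Since $\sup_j\E\cV(W_j)<\infty$ by \eqref{eq:drift}, this event has probability at most $Ct^{1/2N}$.

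Let $G_j$ be the set of $x$ with $\dist(x_j,\partial V_j)<\epsilon\lambda^{-j}$, including the cut points. For small $\epsilon$, the compact set $K=W\setminus\bigcup_jG_j$ has positive length. After $j$ moves a stable vector has contracted by at least $\lambda^{-2j}$, so Lemma \ref{lem:cones}(iii) gives (i).

For (ii), let $\Lambda_j\ge\lambda^{2j}$ be the expansion of $W$ at $x\in K$ over $j$ moves. All $x'\in K$ within $\epsilon\lambda^{-j}/\Lambda_j$ of $x$ share these moves. Preservation of area and the transversality of $\cC$ and $\cC^s$ show that the images of $e(x)$ and $e(x')$ have norm at most $C/\Lambda_j$. Their difference is parallel to $W$, so $\|e(x)-e(x')\|\le C\Lambda_j^{-2}$. This is $o(\lambda^{-j}/\Lambda_j)$, which proves (ii) at density points of $K$ where $e$ is differentiable.

For (iii), note that $Z_N\le1$, so a move from $W_i$ produces at most $C\max\Lambda\le Cd(W_i)^{-N}$ pieces. Also $d(W_i)\ge C^{-i}d(W)$. Hence $\bigcup_{i\le l}G_i$ has at most $M_l$ components, where $M_l=Ce^{Cl^2}$ in the critical case and $M_l=Ce^{Cl}$ otherwise. The length in (iii) is at most
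\[ 2\lambda^{-j}M_l+\sum_{i>l}|G_i|\le2\lambda^{-j}M_l+Ce^{-cl}. \]
Take $l$ to be a small multiple of $\sqrt j$ or of $j$, respectively.
\end{proof}

By Lemma \ref{lem:tail}, the set $X=\{z\in RY_0:r^u(z)\ge r_0\}$ has positive measure for some $r_0>0$. Choose a density point $z_0\in X\setminus\Pi$ of $X$. Let $W_*\subset\gamma_u(z_0)$ be an admissible segment centred at $z_0$, of length at most $r_0/4$. Apply Lemma \ref{lem:magnet} to obtain $K_*$ and $r_*$, and let $\nu$ be normalised length on $K_*$.

A segment with direction in $\cC$ \emph{crosses the magnet} if it meets $\{x+te(x):|t|<r_*/2\}$ for every $x\in K_*$. We write $h(x)$ for the point of intersection.

\begin{lemma}\label{lem:cross}
There is $n_0$ such that, for all $n\ge n_0$ and $W\in\cL$, some subsegment of $W$ lies in a cell of depth $n$ and has an image under $H^n$ that crosses the magnet.
\end{lemma}

\begin{proof}
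Let $X_0$ be the part of $X$ in a small ball about $z_0$, so that $\mu(X_0)>0$. Unstable segments are disjoint, so those through $X_0$ are nearly parallel to $W_*$. Consequently, for $z\in X_0$, any segment with direction in $\cC$ that is sufficiently close to the subsegment of $\gamma_u(z)$ of radius $r_0/3$ about $z$ crosses the magnet.

By compactness, it suffices to find $n_0$ for all $W'$ near a given $W\in\cL$. Take $K$ and $r$ for $W$ from Lemma \ref{lem:magnet}. The union $X_W$ of the segments $\{x+te(x):|t|<r/5\}$, $x\in K$, has positive area by \eqref{eq:lam}. Every $W'$ near $W$ meets all these segments, at a definite distance from its own ends.

Since $H$ is mixing, for every large $n$ there is $z\in X_W$ with $H^nz\in X_0$. Let $e$ be the stable vector of the segment through $z$. Let $e_u\in E^u(z)$ be a unit vector and put $\Lambda=\|DH^ne_u\|$. By Lemma \ref{lem:blocks}(i), $\Lambda\to\infty$ and $DH^ne\to0$ as $n\to\infty$, uniformly in $z$.

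The cell of depth $n$ containing $z$ contains both $\gamma_s(z)$ and $H^{-n}\gamma_u(H^nz)$. By convexity it contains
\[ \Bigl\{z+te+t'e_u:\ \frac{|t|}{4r/5}+\frac{\Lambda|t'|}{r_0}<1\Bigr\}. \]
The segment $W'$ meets the line $t'=0$ at $|t|<2r/5$ and is uniformly transversal to it. For large $n$, the part of $W'$ with $|t'|\le r_0/(3\Lambda)$ therefore lies in the cell. Its image has direction in $\cC$, since the last step is hyperbolic. It is also arbitrarily close to the subsegment of $\gamma_u(H^nz)$ of radius $r_0/3$, so it crosses the magnet.
\end{proof}

For such a crossing, $h$ is monotone and uniformly bi-Lipschitz by \eqref{eq:lam}. By Lemma \ref{lem:magnet}(ii), its derivative is almost everywhere that of the parallel projection in the direction $e(x)$. This is a Lipschitz function of $x$, bounded away from zero.

It follows that the density $\sigma$ of $H^{-n}_*h_*\nu$ with respect to $m_W$ is a bounded Lipschitz function times the indicator of a compact set satisfying Lemma \ref{lem:magnet}(iii). For $n$ in a bounded range the constants are uniform over $\cL$. For small $\epsilon>0$ we may thus apply Lemma \ref{lem:density} to $\rho=1-\epsilon\sigma$, and obtain
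\begin{equation}\label{eq:split}
m_W=\epsilon\,H^{-n}_*h_*\nu+(1-\epsilon)\int m_{W',t}\,dP,\qquad\int\omega(t)\,dP\le C,
\end{equation}
where $P$ is a probability measure.

\begin{prop}\label{prop:couple}
For any two packets and any H\"older function $\psi$,
\[ \Bigl|\int\psi\circ H^n\,d(m_{W,t}-m_{W',t'})\Bigr|\le C\|\psi\|_\infty\min\Bigl(1,\frac{\omega(t)+\omega(t')}{\omega(n/2)}\Bigr)+\frac{C\|\psi\|_\alpha}{\omega(n/2)}. \]
\end{prop}

\begin{proof}
We evolve the pair at random, in rounds that leave the expectation of each measure unchanged. Let $D=|t-t'|$ be the current lag, and $D'$ the lag after a round.

If $D>D_0$, apply returns to the earlier packet until its time is at least that of the other. This takes at most $D$ returns, and $D'$ is at most the duration of the last one. So $\E(D')^\beta\le CD$ by \eqref{eq:return}. Fix $D_0\ge1$ so that this is at most $\frac12D^\beta$.

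If $D\le D_0$, put $T=\max(t,t')+n_0$. Apply \eqref{eq:split} to $W$ and $W'$, with $n=T-t$ and $n=T-t'$ respectively, and with the same $\epsilon$. With probability $\epsilon$, stop with the pair $H^{-T}_*h_*\nu$, $H^{-T}_*h'_*\nu$. Otherwise draw two new packets independently from the remainders. In that case $\E(D')^\beta\le C$.

Let $U_k=D^\beta+L'$ after $k$ rounds, and set $U_k=0$ once the process has stopped. For large $L'$, both kinds of round give $\E[U_{k+1}\mid\text{past}]\le\vartheta U_k$ with a fixed $\vartheta<1$. So the process stops almost surely. The increase $\Delta_{k+1}$ of $\max(t,t')$ in a round satisfies $\E[\Delta_{k+1}^\beta\mid\text{past}]\le CU_k$. Minkowski's inequality gives $\E(\sum_k\Delta_k)^\beta\le CU_0$. In the critical case, the final value of $T$ thus satisfies
\begin{equation}\label{eq:T}
\E\,\omega(T)\le C\bigl(\omega(t)+\omega(t')\bigr).
\end{equation}

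In the non-critical case, a round of the first kind visits each integer time at most once. So $\Prob(D'>l)\le\sum_{i\ge1}\sup_\cL\Prob(\tau>l+i)\le Ce^{-cl}$. Hence $\E U_1\le C$, the number of rounds has a uniform exponential tail, and $\E[e^{c\Delta_{k+1}}\mid\text{past}]\le C$. For small $\theta>0$,
\[ \Prob\Bigl(\sum\nolimits_k\Delta_k>l\Bigr)\le C\vartheta^{\theta l}+C^{1+\theta l}e^{-cl} \]
decays exponentially in $l$. So \eqref{eq:T} holds in this case too, after decreasing $c$.

The integral in the statement equals
\[ \E\int\bigl(\psi\circ H^{n-T}\circ h-\psi\circ H^{n-T}\circ h'\bigr)\,d\nu. \]
By \eqref{eq:T}, the event $T>n/2$ contributes at most the first term of the bound.

On the complement put $l=n-T\ge n/2$. The points $h(x)$ and $h'(x)$ lie on $\gamma_s(x)$. Their images under $H^l$ are therefore within $C\lambda^{-j}$ of each other if $x\in K_*$ completes $j$ moves by time $l$. In the non-critical case this always holds with $j=\lfloor cl\rfloor$. In the critical case, $j$ moves from $W_*$ have total duration at most $Cj$ in $L^{\beta_0}$, by \eqref{eq:drift}. So it holds outside a set of $\nu$-measure $C(j/l)^{\beta_0}$, and we take $j$ to be a large multiple of $\log l$. In both cases we obtain the second term.
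\end{proof}

\subsection{Establishing the rates}

\begin{lemma}\label{lem:initial}
If $\varphi\ge0$ and $\|\varphi\|_\alpha\le1$, then $\varphi\mu=\int m_{W,t}\,dP_\varphi$ for a positive measure $P_\varphi$. In the non-critical case, $\int\omega(t)\,dP_\varphi\le C$. In the critical case, $P_\varphi(t>n)\le C/n$, and $\int\omega(t)\,dP_\varphi<\infty$ if $\varphi$ vanishes near $\Pi$.
\end{lemma}

\begin{proof}
Split the torus according to the time $i\in\{0,1,2\}$ of first entry to $A$. This gives $\varphi\mu=\sum_iH^{-i}_*(\varphi_i\mu)$, where each $\varphi_i$ is supported in $\overline A$ and is H\"older on each of finitely many polygons.

Foliate $A$ by parallel segments with direction in $\cC$. Cut them into admissible segments with $|W|\ge c\min(\delta,d(W))$, so that $\cV(W)\le Cd(W)^{-\beta_0}$. Apply one return to each. Since returns expand, the transported density on each resulting segment is uniformly H\"older apart from a bounded number of jumps. So Lemma \ref{lem:density} applies to it.

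The bounds on $\int\omega\,dP_\varphi$ now follow from \eqref{eq:return}. In the critical case $\mu\{d<\epsilon\}\le C\epsilon$ and $\beta_0>1$, so
\[ P_\varphi(t>n)\le C\int\min\bigl(1,(nd)^{-\beta_0}\bigr)\,d\mu+Cn^{-\beta}\le C/n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
For the upper bounds we may assume, by linearity, that $\varphi$ is as in Lemma \ref{lem:initial}. Let $P_1$ be the measure that the lemma gives for the constant function 1. Then
\[ C_n(\varphi,\psi)=\iint\Bigl(\int\psi\circ H^n\,d(m_{W,t}-m_{W',t'})\Bigr)\,dP_\varphi\,dP_1. \]
In the non-critical case, Proposition \ref{prop:couple} gives (a) at once. In the critical case, the tail bound $C/n$ and $\beta>1$ give $\int\min(1,\omega(t)/\omega(n/2))\,dP\le C/n$ for both measures. This proves the upper bound in (b).

For the lower bound, take smooth functions $\varphi\ge0$ and $0\le\psi\le1$ such that $\int\varphi\,d\mu=1$, and $\varphi=0$, $\psi=1$ near $\Pi$. Put $I_n=\int\varphi\,(\psi\circ H^n)\,d\mu$. Below, $C$ and $c$ do not depend on $\varphi$, $\psi$ or $\theta$, but the $O(\cdot)$ terms may. Proposition \ref{prop:couple} and Lemma \ref{lem:initial} give, uniformly over packets,
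\begin{equation}\label{eq:compare}
\int\psi\circ H^n\,dm_{W,t}\ge I_n-C(t/n)^\beta-O(n^{-\beta}).
\end{equation}

Let $X_n$ be the set of points whose next step is parabolic, with $u,v\ge\eta/6$ and $|s|\le c/n$. By \eqref{eq:run}, these points stay within $C/n$ of $\Pi$ for $n$ iterates. Also $\mu(X_n)\ge c/n$. For large $n$ we have $\psi\circ H^n=1$ on $X_n$. Moreover, no packet with $t\le n$ gives mass to $X_n$, because $\cL$ stays away from $\Pi$.

Fix $0<\theta<1$. In the decomposition of $\mu$, keep only $X_n$ and the packets with $t\le\theta n$. We have $P_1(t>\theta n)\le C/(\theta n)$ and $\int_{t\le\theta n}t^\beta\,dP_1\le C(\theta n)^{\beta-1}$. So \eqref{eq:compare} gives
\[ \int\psi\,d\mu=\int\psi\circ H^n\,d\mu\ \ge\ I_n\Bigl(1-\frac C{\theta n}\Bigr)-\frac{C\theta^{\beta-1}}n+\frac cn-O(n^{-\beta}). \]
Since $I_n\to\int\psi\,d\mu$, it follows that
\[ \limsup_{n\to\infty}n\,C_n(\varphi,\psi)\le\frac C\theta\int\psi\,d\mu+C\theta^{\beta-1}-c. \]
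Choose $\theta$ small, and then $\psi$ with small integral, which is possible because $\mu(\Pi)=0$. The right-hand side is then negative.
\end{proof}

\section{Final Remarks}\label{sec:final}

Within this family, elliptic islands are the only obstruction to the Bernoulli property, and segments of parabolic periodic points are the only obstruction to exponential mixing. Two questions are not addressed. We say nothing about the dynamics outside the islands in the non-ergodic range. Our constants are also ineffective, because Lemma \ref{lem:cross} uses compactness and qualitative mixing.

The proof of Proposition \ref{prop:erg} makes no comparison between expansion and folding. It may therefore be useful for the two-parameter family of \cite{MSW22b}, where the hyperbolic region is also larger than the region of proven mixing. It does rely on the continuity of the map, which is what makes the boundary of an invariant set invariant.

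\section{Appendix}\label{sec:appendix}

We prove Proposition \ref{prop:Z} near $\Pi$, at a critical parameter. Let $W$ have direction in $\cC$ and satisfy $|W|\le d(W)$, so that $\max_Wd\le2d(W)$. By Lemma \ref{lem:blocks}, if $W$ is close enough to $\Pi$, then any prescribed number of blocks stay as close to $\Pi$ as we wish. The notation $o(1)$ refers to this limit. By reflection we may assume that $W$ is near the orbit of the segment $u+v=2\eta/3$.

The sequence $(y_n)$ then splits into triples $(q_j,-u_j,-v_j)$ with $q_j\in A$, where $u_j$ or $v_j$ may now be slightly negative. Writing $u^-=\max(-u,0)$, equation \eqref{eq:rec} reads
\begin{equation}\label{eq:local}
\begin{gathered}
q_j=bu_j+v_j+(a+b)u_j^-,\qquad q_{j+1}=u_j+bv_j+(a+b)v_j^-,\\ v_j+u_{j+1}+aq_{j+1}=1.
\end{gathered}
\end{equation}
A triple with $u_j,v_j>0$ is a parabolic step. Any other triple consists of two hyperbolic steps, and we call it a \emph{kick}. In each estimate below, an itinerary gives at most one piece, because cells are convex.

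\subsection{A single run}

Let $V$ be a segment near $\Pi$ with direction in $\cC$, all of whose points next take a parabolic step. Suppose that $\max_Vd\le Md(V)$. Cut $V$ according to the remaining length $k$ of the run, and let $\Lambda$ be the expansion over these $k$ steps. We claim that
\begin{equation}\label{eq:onerun}
\sum\Lambda^{-1}\le C\log(2M).
\end{equation}
Indeed, $s$ has constant sign on $V$, and $|s|$ is comparable to $d$. By \eqref{eq:run}, $k$ is comparable to $1+u/|s|$ or to $1+v/|s|$, according to this sign. By Lemma \ref{lem:blocks}(ii), $u$ and $v$ vary by at most $CMd(V)$ along $V$. So $k$ ranges within an interval $[k_0,CMk_0]$. Each $k$ gives one piece, and $\Lambda\ge ck$ by Lemma \ref{lem:cones}(ii). This proves the claim.

\subsection{The parameter $\eta=\eta_*$}

The endpoint $(u,v)=(1/a,0)$ has period 6. Near its orbit, the sequence $(y_n)$ has the pattern
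\[ \dots,\ w_{-1},\ B,\ A,\ B,\ w_0,\ A,\ w_1,\ B,\ A,\ B,\ w_2,\ \dots, \]
where the $w_j$ are the terms close to 0. A kick occurs exactly when $w_j>0$.

Solve the linear equations \eqref{eq:rec} for the other terms, using $ab=a-2$. The term after $w_0$ differs from its periodic value by $(w_0+w_1)/a$. The term before $w_0$ differs from its periodic value by $-w_0+(w_{-1}-w_0)/(a-2)$. The equation at $w_0$ becomes
\[ \frac{w_1-w_0}a-\frac{w_0-w_{-1}}{a-2}=(a+b)\max(w_0,0). \]
The equation at $w_1$ is the same with the denominators $a$ and $a-2$ exchanged. So if $w_{j-1}<0<w_j$, the sequence keeps increasing for as long as the orbit stays near $\Pi$. In other words, no parabolic step occurs after a run has ended.

The first $N$ blocks thus either contain no run, which gives one piece, or contain a single run preceded by $i<N$ hyperbolic steps. For each $i$, estimate \eqref{eq:onerun} applies with $M=2C_1^{2N}$, and the run length determines the whole itinerary. The $N$ hyperbolic steps expand by at least $\lambda^N$. Hence $Z_N(W)\le CN^2\lambda^{-N}$.

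\subsection{The parameter $\eta=\frac13$}

Put $s_j=1-\frac92q_j$, which equals $s$ during a run, and let $\kappa=\frac{81}4$. Near the end $u=0$, equations \eqref{eq:local} give
\[ s_{j+1}=s_j+\kappa u_j^-,\qquad u_{j+1}=u_j+s_{j+1}. \]
Near the end $v=0$, the same equations hold with $(u,s)$ replaced by $(v,-s)$. If $u_j,u_{j+1}<0$, then $u_{j+2}=(2-\kappa)u_{j+1}-u_j>0$. So runs are separated by one or two kicks, and a run that follows a kick crosses from one end of the segment to the other.

Call the end of such a complete run an \emph{arrival}, and the passage from one arrival to the next a \emph{stage}. At an arrival, measure the tangent vector by $|du|$ or $|dv|$, according to the end. This is uniformly comparable to its norm.

Consider a piece arriving at the end $u=0$ after a run of length $k$. On it
\[ s=-\sigma,\qquad \sigma=\frac{2+o(1)}{9k},\qquad u=-\theta\sigma\ \text{ with }0<\theta<1,\qquad |ds|=O(|du|/k). \]
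There is one kick if $\theta>1/(\kappa-1)$, and there are two if $\theta<1/(\kappa-1)$. The outgoing value of $s$ is, respectively,
\[ s'=(\kappa\theta-1)\sigma\qquad\text{or}\qquad s'=\bigl(\kappa-1-\kappa(\kappa-2)\theta\bigr)\sigma. \]
In both cases $(\kappa-1)^{-1}\le s'/\sigma\le\kappa-1$. The length $k'$ of the next run therefore satisfies
\[ (1-o(1))\frac k{\kappa-1}\le k'\le(1+o(1))(\kappa-1)k. \]
Up to a factor $1+o(1)$, $|ds'|$ equals $\kappa|du|$ or $\kappa(\kappa-2)|du|$, and the expansion over the stage is $\kappa k'$ or $\kappa(\kappa-2)k'$, respectively. The number of kicks and $k'$ determine the itinerary. So, over one stage,
\[ \sum\Lambda^{-1}\le\Bigl(\frac1\kappa+\frac1{\kappa(\kappa-2)}\Bigr)2\log(\kappa-1)+o(1)<\frac12, \]
since the main term is less than $0.31$.

Before its first arrival, a point of $W$ makes at most two runs and four hyperbolic steps. By \eqref{eq:onerun}, these contribute a bounded factor to $Z_N$. So do the at most four hyperbolic steps between the last arrival and the end of the $N$th block. Each stage contains at most four hyperbolic steps, so there are at least $N/4-2$ stages in between. Hence
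\[ Z_N(W)\le C\sum_{j\ge N/4-2}2^{-j}\le C\,2^{-N/4}. \]
This completes the proof of Proposition \ref{prop:Z}.

\end{document}
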